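\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Classification of the tails of self-similar profiles with infinite mass for Smoluchowski's coagulation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
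We determine the decay of self-similar profiles with infinite mass for Smoluchowski's coagulation equation without assuming any integrability at infinity. Let $\lambda$ be the homogeneity of the kernel and $\rho<1$ the scaling exponent. For kernels of power-law type every profile is asymptotic to a multiple of $x^{-1-\rho}$, unless a multiple of $x^{-1-\lambda}$ solves the equation. In that case the only other possibility is a profile comparable to $x^{-1-\lambda}$ on the whole half-line, and such a profile need not be a power law. For kernels which only obey an upper bound we find the optimal moment condition for the tail $x^{-1-\rho}$. We also compute the second term of the expansion at infinity and give a necessary and sufficient condition for the existence of profiles.
\end{abstract}

\section{Introduction}

A population of clusters which merge in pairs, at a rate $K(x,y)$ depending on their sizes $x$ and $y$, is described on the mean-field level by Smoluchowski's coagulation equation
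\begin{equation}\label{eq:Smol}
 \partial_t\phi(x,t)=\frac12\int_0^xK(x-y,y)\phi(x-y,t)\phi(y,t)\dd y-\phi(x,t)\int_0^\infty K(x,y)\phi(y,t)\dd y
\end{equation}
for the size distribution $\phi$. The model goes back to~\cite{Smo17}, and we refer to~\cite{BLL19} for its applications and its mathematical theory. This article is about the decay at infinity of self-similar solutions with infinite mass.

\subsection{Assumptions on the kernel $K$}

By a \emph{kernel} we mean a continuous function $K\colon(0,\infty)^2\to[0,\infty)$, not identically zero, which is symmetric and homogeneous of some degree $\lambda\in\R$ and satisfies
\begin{equation}\label{eq:upper}
 K(x,y)\le C_*x^\alpha y^\beta\quad\text{for }x\le y,\qquad\text{where }\beta<1\text{ and }\alpha=\lambda-\beta.
\end{equation}
There is no other restriction on the exponents, and $K$ may vanish on the diagonal. The bound~\eqref{eq:upper} remains true if $\beta$ is increased. Our results are expressed through the function
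\begin{equation*}
 \KK(s):=\int_1^\infty K(1,w)\,w^{-1-s}\dd w\in(0,\infty].
\end{equation*}
In one statement, which concerns the case $\KK(\lambda)=\infty$, we also assume that
\begin{equation}\label{eq:tame}
 \begin{gathered}
 K(1,w)\asymp w^\lambda\ell(\log w)\quad\text{for large }w,\\
 \text{where }\ell\colon[0,\infty)\to(0,\infty)\text{ is monotone and }\inf_{s>0}\ell(2s)/\ell(s)>0.
 \end{gathered}
\end{equation}
Here $\asymp$ means that the quotient lies between two positive constants.

\begin{remark}\label{Rem:kernels}
 If $K(1,w)\asymp w^\beta(\log w)^\kappa$ for large $w$ and some $\kappa\in\R$, then $\KK(\lambda)<\infty$ when $\beta<\lambda$, and~\eqref{eq:tame} holds when $\beta\ge\lambda$. Examples are the Brownian kernel $(x^{1/3}+y^{1/3})(x^{-1/3}+y^{-1/3})$, the kernels $(x+y)^\lambda$ with $\lambda<1$ and $x^\alpha y^\beta+x^\beta y^\alpha$ with $\alpha\le\beta<1$, and the kernel $(x^{1/3}+y^{1/3})^2\lvert x^{1/6}-y^{1/6}\rvert$.
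\end{remark}

\subsection{Self-similar profiles}

For $\rho>\lambda$, equation~\eqref{eq:Smol} is compatible with the ansatz
\begin{equation}\label{eq:ansatz}
 \phi(x,t)=s(t)^{-1-\rho}f\bigl(x/s(t)\bigr),\qquad s(t)=\bigl((\rho-\lambda)t\bigr)^{1/(\rho-\lambda)}.
\end{equation}
The value $\rho=1$ corresponds to finite mass. Such profiles were studied formally in~\cite{DoE88} and constructed in~\cite{EMR05,FoL05}. For the solvable kernels, Menon and Pego~\cite{MeP04} described in addition a family of profiles with algebraic tails, together with their domains of attraction.

For non-solvable kernels, profiles with tail $x^{-1-\rho}$ were constructed by Niethammer and Vel\'azquez~\cite{NiV13} when $K\le C(x^\lambda+y^\lambda)$ and $0\le\lambda<\rho<1$. Niethammer, Throm and Vel\'azquez~\cite{NTV16} treated $K\asymp x^\alpha y^\beta+x^\beta y^\alpha$ with $\alpha<0$, under a bound on the derivative of $K$ and for $\max\{\beta,0\}<\rho<1$. Uniqueness was proved in~\cite{Thr21} for certain perturbations of the constant kernel. Since the tail is built into the constructions, they do not tell whether other tails can occur.

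\subsection{The equation for self-similar profiles}

Inserting~\eqref{eq:ansatz} into~\eqref{eq:Smol}, multiplying by $x$ and integrating from zero leads to
\begin{equation}\label{eq:profile}
 x^2f(x)=(1-\rho)M(x)+I(x),
\end{equation}
where the mass $M$ and the flux $I$ are given by
\begin{equation*}
 M(x):=\int_0^xyf(y)\dd y,\qquad I(x):=\int_0^x\int_{x-y}^\infty yK(y,z)f(y)f(z)\dd z\dd y.
\end{equation*}
The tails of general solutions of~\eqref{eq:profile} were studied by Throm~\cite{Thr17}, whose theorem is, to our knowledge, the strongest available. He assumes $-1<\alpha\le\beta<1$, $\lvert\lambda\rvert<1$, $K(1,1)>0$ and $\max\{\lambda,\beta\}<\rho<1$, and considers non-trivial solutions $f\ge0$ with
\begin{equation}\label{eq:Throm}
 \int_1^\infty x^\gamma f(x)\dd x<\infty\qquad\text{for some }\gamma\text{ with }\gamma\ge\beta\text{ and }\gamma>\lambda.
\end{equation}
If $\alpha=\beta=0$, he also allows $\gamma=0$. His conclusion is that $f$ is continuous and that $f(x)\sim(1-\rho)x^{-1-\rho}$ after a rescaling.

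Condition~\eqref{eq:Throm} is automatic if $\alpha<0$ and~\eqref{eq:upper} can be reversed. For $\alpha>0$ it excludes the explicit solution $Cx^{-1-\lambda}$, and it is pointed out in~\cite{Thr17} that the method does not reach the natural endpoint $\gamma=\lambda$. For $\alpha=0$ no explicit solution accounts for it. One would therefore like to know whether the power law is the only obstruction to the tail $x^{-1-\rho}$. We study this question without any moment assumption.

\subsection{Main results}

\begin{definition}\label{Def:profile}
 Let $K$ be a kernel and $\rho<1$. A \emph{profile} is a function $f\ge0$, not zero almost everywhere, such that $xf(x)\in L^1_{\mathrm{loc}}([0,\infty))$ and~\eqref{eq:profile} holds almost everywhere. It is called
 \begin{itemize}
  \item \emph{standard} if $x^{1+\rho}f(x)$ has a limit in $(0,\infty)$ as $x\to\infty$;
  \item \emph{critical} if $f(x)\asymp x^{-1-\lambda}$ on all of $(0,\infty)$.
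 \end{itemize}
\end{definition}

Pointwise statements refer to the continuous representative provided by the next result.

\begin{proposition}\label{Prop:apriori}
 If a profile exists, then $\rho>\lambda$ and $\KK(\rho)<\infty$. Every profile is continuous after modification on a null set, and
 \begin{equation}\label{eq:apriori}
  (1-\rho)M(x)\le x^2f(x)\le CM(2x)\le C'x^{1-\lambda}\qquad\text{for all }x>0,
 \end{equation}
 with constants depending only on $K$ and $\rho$.
\end{proposition}

\begin{remark}
 If $f$ is a profile, so is $a^{1+\lambda}f(ax)$ for $a>0$. Since $\rho>\lambda$, every standard profile can be rescaled so that $f(x)\sim(1-\rho)x^{-1-\rho}$. We then call it \emph{normalised}.
\end{remark}

The role of~\eqref{eq:Throm} is taken over by an exact criterion, valid for every kernel.

\begin{proposition}\label{Prop:criterion}
 For a profile $f$ the following are equivalent:
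 \begin{enumerate}[label=\textup{(\alph*)}]
  \item $f$ is standard;
  \item $\int_y^\infty K(y,z)f(z)\dd z\to0$ as $y\to\infty$;
  \item $\limsup_{x\to\infty}I(x)/M(x)<\rho-\lambda$.
 \end{enumerate}
\end{proposition}

Our main result is the following classification.

\begin{theorem}\label{Thm:main}
 Let $K$ be a kernel, $\rho<1$ and $f$ a profile.
 \begin{enumerate}[label=\textup{(\roman*)}]
  \item If $\KK(\lambda)=\infty$ and~\eqref{eq:tame} holds, then $f$ is standard.
  \item If $\KK(\lambda)<\infty$, then $f$ is either standard or critical.
  \item For every kernel, $f$ is standard if $\int_1^\infty x^{\max\{\lambda,\beta\}}f(x)\dd x<\infty$.
 \end{enumerate}
\end{theorem}

Part~(iii) contains the theorem of~\cite{Thr17} together with its missing endpoint. We can also say exactly when each type occurs.

\begin{theorem}\label{Thm:existence}
 Let $K$ be a kernel and $\rho<1$. A standard profile exists if and only if $\rho>\lambda$ and $\KK(\rho)<\infty$. A critical profile exists if and only if $\rho>\lambda$ and $\KK(\lambda)<\infty$, and then a multiple of $x^{-1-\lambda}$ is one.
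\end{theorem}

This covers the kernels of~\cite{NiV13,NTV16}, requires neither a lower bound nor a derivative of $K$, and includes $\rho\le0$.

\begin{remark}
 Suppose that $K(1,w)\asymp w^\beta$ for large $w$. For $\rho\le\max\{\lambda,\beta\}$ there is no profile. For $\max\{\lambda,\beta\}<\rho<1$ and $\alpha\le0$, profiles exist and all of them are standard. For $\max\{\lambda,\beta\}<\rho<1$ and $\alpha>0$, standard and critical profiles both exist and there are no others.
\end{remark}

For standard profiles we determine the next term of the expansion.

\begin{theorem}\label{Thm:rate}
 Let $\max\{\lambda,\beta\}<\rho<1$ and $\delta:=\min\{\rho-\lambda,1-\beta\}$. Put $E(x):=x^{-\delta}$ if $\rho\ne1+\alpha$, and $E(x):=x^{-\delta}\log x$ if $\rho=1+\alpha$. Every normalised profile satisfies
 \begin{equation*}
  \lvert x^{1+\rho}f(x)-(1-\rho)\rvert\le CE(x)\qquad\text{for }x\ge2,
 \end{equation*}
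 where $C$ depends only on $K$, $\beta$ and $\rho$. If $\rho<1+\alpha$, or if $w^{-\beta}K(1,w)\to k_\infty>0$ as $w\to\infty$, then
 \begin{equation*}
  x^{1+\rho}f(x)=1-\rho+\Gamma\Bigl(1-\frac{1-\rho}{\delta}\Bigr)E(x)+o(E(x))\qquad\text{as }x\to\infty,
 \end{equation*}
 with the positive constant
 \begin{equation*}
  \Gamma:=\begin{cases}
   (1-\rho)^2\int_0^1\int_{1-y}^\infty y^{-\rho}z^{-1-\rho}K(y,z)\dd z\dd y&\text{if }\rho<1+\alpha,\\[2pt]
   k_\infty(1-\rho)^2\bigl(1+\frac1{\rho-\beta}\bigr)&\text{if }\rho=1+\alpha,\\[2pt]
   k_\infty(1-\rho)\bigl(1+\frac1{\rho-\beta}\bigr)\int_0^\infty y^{1+\alpha}f(y)\dd y&\text{if }\rho>1+\alpha.
  \end{cases}
 \end{equation*}
 The coefficient of $E$ vanishes only for $\rho=(1+\lambda)/2$.
\end{theorem}

It is tempting to conjecture that every profile is either standard or the explicit power law. If $\KK(\lambda)<\infty$, this is true for $\rho$ close to $\lambda$.

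\begin{proposition}\label{Prop:rigid}
 Let $\lambda<1$ and $\KK(\lambda)<\infty$. There is $\rho_*\in(\lambda,1)$, depending on $K$, such that for $\lambda<\rho<\rho_*$ the power law is the only critical profile.
\end{proposition}

In general the conjecture fails, and it does so in two different ways.

\begin{theorem}\label{Thm:examples}
 Let $\lambda<\rho<1$.
 \begin{enumerate}[label=\textup{(\alph*)}]
  \item Let $K$ be a kernel of degree $\lambda$ with $\KK(\lambda)<\infty$. There is a smooth kernel $W$ of degree $\lambda$, with $W(1,\cdot)$ compactly supported in $(0,\infty)$, such that $K+W$ has a critical profile $x^{-1-\lambda}u(\log x)$ with $u$ periodic and not constant.
  \item Let $\lambda<\beta<\rho$. There is a smooth kernel $K\ge(x+y)^\lambda$ of degree $\lambda$ which satisfies~\eqref{eq:upper} and has a profile with
  \begin{equation*}
   \liminf_{x\to\infty}\frac{\log f(x)}{\log x}=-1-\rho,\qquad\limsup_{x\to\infty}\frac{\log f(x)}{\log x}=-1-\beta.
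  \end{equation*}
 \end{enumerate}
\end{theorem}

\begin{remark}
 By~(b), assumption~\eqref{eq:tame} cannot be omitted from Theorem~\ref{Thm:main}(i). By~(a), `critical' cannot be replaced by `a power law' in Theorem~\ref{Thm:main}(ii). Moreover, whenever $\max\{\lambda,\beta\}<\rho<1$, the exponent in Theorem~\ref{Thm:main}(iii) is optimal in the class~\eqref{eq:upper}. This follows from the power law if $\beta\le\lambda$ and from~(b) if $\beta>\lambda$.

 For a given kernel and $\rho\ge\rho_*$ we do not decide whether the power law is the only critical profile. Nor do we address the uniqueness of normalised profiles.
\end{remark}

\subsection{Outline of the article}

In Section~\ref{Sec:bounds} we derive~\eqref{eq:apriori} from a Riccati inequality for the mass and a weakly singular Gronwall inequality for the density. Neither uses information on the tail. Section~\ref{Sec:tail} contains the proofs of Proposition~\ref{Prop:criterion} and Theorems~\ref{Thm:main} and~\ref{Thm:rate}. The estimates of Section~\ref{Sec:bounds} survive truncation, which leads to a short proof of Theorem~\ref{Thm:existence} in Section~\ref{Sec:existence}. Section~\ref{Sec:other} deals with profiles that are not standard.

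\section{Uniform bounds and regularity}\label{Sec:bounds}

Throughout, $\rho<1$ and
\begin{equation*}
 \sigma:=\rho-\lambda,\qquad b:=\max\{\beta,1/2\}.
\end{equation*}
In view of later approximations we consider a linear version of~\eqref{eq:profile}. Let $J\subset(0,\infty)$ be an interval and let $g\ge0$ be measurable. Suppose that $f\ge0$, that $M(x)=\int_0^xyf(y)\dd y$ is finite for all $x$, and that almost everywhere
\begin{equation}\label{eq:linear}
 x^2f(x)=(1-\rho)M(x)+I(x),\qquad I(x):=\iint_{y<x<y+z}\one_J(y)\,yK(y,z)f(y)g(z)\dd z\dd y.
\end{equation}
Profiles correspond to $g=f$ and $J=(0,\infty)$. We regard the integrand as a weight on the intervals $(y,y+z)$, so that $I(x)$ is the total weight of the intervals containing $x$. We write $I=I_++I_-$ for the contributions of $z>y$ and $z\le y$, and put
\begin{gather*}
 A(x):=x^{\rho-1}M(x),\qquad m(x):=x^{\lambda-1}M(x),\qquad h(x):=x^{1+\lambda}f(x),\\
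 \Lambda(y):=\int_y^\infty K(y,z)g(z)\dd z.
\end{gather*}
Where $M>0$, equation~\eqref{eq:linear} says that
\begin{equation}\label{eq:logder}
 \frac{xA'}{A}=\frac IM=\frac{xm'}{m}+\sigma.
\end{equation}
In particular $A$ is non-decreasing, a fact also used in~\cite{Thr17}. Hence
\begin{equation}\label{eq:monotone}
 M(y)\le(y/x)^{1-\rho}M(x)\quad\text{for }y\le x,\qquad f(z)\ge(1-\rho)A(x)z^{-1-\rho}\quad\text{for a.e. }z\ge x.
\end{equation}
Clearly $I_+(x)\le\int_0^x\Lambda\dd M$. If $[x/2,x]\subset J$, then also
\begin{equation}\label{eq:Ilower}
 I(x)\ge\int_{x/2}^x\Lambda\dd M\ge(1-2^{\rho-1})M(x)\inf_{[x/2,x]}\Lambda.
\end{equation}

\begin{lemma}\label{Lem:Riccati}
 There are $L_0>1$ and $c_0>0$, depending only on $K$ and $\rho$, such that
 \begin{equation*}
  xm'(x)\ge m(x)\bigl(c_0m(x)-\sigma\bigr)
 \end{equation*}
 for almost every $x$ with $[x/L_0,x]\subset J$ and $g=f$ on $[x,L_0x]$. The same constants work for every larger kernel of the same degree.
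\end{lemma}

\begin{proof}
 Choose $1<w_0<L_0$ with $\int_{w_0}^{L_0}K(1,w)\dd w>0$. We restrict $I(x)$ to $y\in(x/w_0,x)$ and $z\in(w_0y,L_0y)\subset(x,L_0x)$. The two inequalities in~\eqref{eq:monotone} give
 \begin{equation*}
  I(x)\ge(1-\rho)A(x)\int_{w_0}^{L_0}\frac{K(1,w)}{w^{1+\rho}}\dd w\int_{x/w_0}^xy^{-\sigma}\dd M(y)\ge c_0m(x)M(x).
 \end{equation*}
 The claim follows from~\eqref{eq:logder}.
\end{proof}

\begin{lemma}\label{Lem:long}
 We have $I_+(x)\le3M(2x)$ for all $x>0$, and
 \begin{equation*}
  I_+(x)\le3M(2x_0)+\int_{x_0}^x\Lambda\dd M\qquad\text{for }x\ge2x_0>0.
 \end{equation*}
\end{lemma}

\begin{proof}
 An interval of length at least $x/2$ which contains $x$ meets $(x/2,3x/2)$ in a set of length at least $x/2$. The total weight of these intervals is therefore at most
 \begin{equation*}
  \frac2x\int_{x/2}^{3x/2}I(\xi)\dd\xi\le\frac2x\int_{x/2}^{3x/2}\xi^2f(\xi)\dd\xi\le3M(2x).
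 \end{equation*}
 All intervals counted in $I_+(x)$ are of this kind. For the second bound, note that an interval with $y<x_0$ and $y+z>x\ge2x_0$ contains $x_0$ and has length at least $x_0$.
\end{proof}

To estimate $I_-$, suppose that $\int_0^xzg(z)\dd z\le C_1x^{1-\lambda-\eta}$ for all $x>0$, where $0\le\eta<1-b$. Summing over dyadic intervals gives $\int_s^\infty z^{\lambda-b}g(z)\dd z\le Cs^{-b-\eta}$. In $I_-(x)$ we have $y>x/2$ and $K(y,z)\le C_*y^bz^{\lambda-b}$. Thus
\begin{equation}\label{eq:short}
 I_-(x)\le Cx^{-\eta}\int_{x/2}^x(1-y/x)^{-b-\eta}\,yf(y)\dd y.
\end{equation}
This estimate does not use the equation for $f$.

\begin{lemma}\label{Lem:pointwise}
 Assume that $\int_0^xzg(z)\dd z\le C_1x^{1-\lambda}$ for all $x>0$. There are $C,L>1$, depending only on $C_*,C_1,\lambda,\beta,\rho$, with the following property. If $x_0\ge0$, $G$ is non-decreasing and $M+I_+\le G$ on $(x_0,\infty)$, then $x^2f(x)\le CG(x)$ for almost every $x>Lx_0$. In particular, $x^2f(x)\le CM(2x)$ almost everywhere.
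\end{lemma}

\begin{proof}
 We iterate as in the proof of Henry's inequality~\cite[Lemma~7.1.1]{Hen81}. Let $u(t):=\ee^{2t}f(\ee^t)$. By~\eqref{eq:short} with $\eta=0$,
 \begin{equation*}
  u(t)\le CG(\ee^t)+(\psi*u)(t)\quad\text{for a.e. }t>\log x_0,\qquad\psi(s):=Cs^{-b}\one_{(0,1)}(s).
 \end{equation*}
 The $n$-fold convolution power of $\psi$ is at most $C_ns^{n(1-b)-1}\one_{(0,n)}(s)$, which is bounded once $n(1-b)\ge1$. For such an $n$ and almost every $t>n+\log x_0$, we obtain
 \begin{equation*}
  u(t)\le CG(\ee^t)+C\int_{-\infty}^tu(s)\dd s=CG(\ee^t)+CM(\ee^t).
 \end{equation*}
 This is the claim with $L=\ee^n$. By Lemma~\ref{Lem:long}, $G(x)=4M(2x)$ is always admissible.
\end{proof}

For kernels that are positive on the diagonal, the averaged bound $M(x)\le Cx^{1-\lambda}$ below was obtained by a different argument in~\cite{NiV11,Thr17}.

\begin{proof}[Proof of Proposition~\ref{Prop:apriori}]
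 If $m(x_0)>\max\{0,\sigma/c_0\}$ for some $x_0$, Lemma~\ref{Lem:Riccati} forces $m$ to blow up at a finite point. Since $m$ is finite and not identically zero, we get
 \begin{equation}\label{eq:mbound}
  \sigma>0\qquad\text{and}\qquad m\le\sigma/c_0.
 \end{equation}
 Lemma~\ref{Lem:pointwise} now gives~\eqref{eq:apriori} almost everywhere. By~\eqref{eq:monotone}, $f(y)>0$ for almost every large $y$. Hence~\eqref{eq:Ilower} shows that
 \begin{equation}\label{eq:finite}
  \Lambda(y)<\infty\qquad\text{for almost every large }y.
 \end{equation}
 Homogeneity and~\eqref{eq:monotone} yield
 \begin{equation}\label{eq:Lambda}
  \Lambda(y)=\int_1^\infty K(1,w)w^{-1-\lambda}h(yw)\dd w\ge(1-\rho)\KK(\rho)\,m(y),
 \end{equation}
 and thus $\KK(\rho)<\infty$.

 It remains to show that $I$ is continuous. Let $x$ vary in a compact interval $Q\subset(0,\infty)$ and let $\eps$ be small. As $h$ is bounded, the intervals of length $z\le\eps$ contribute at most $C_Q\int_0^\eps z^{1+\lambda-b}f(z)\dd z\le C_Q\eps^{1-b}$ to $I(x)$. The longer intervals which meet $Q$ have finite total weight, because $I$ is locally integrable. Their contribution is continuous in $x$ by dominated convergence. So $I$ is a uniform limit of continuous functions on $Q$.
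\end{proof}

\section{Asymptotic tail behaviour}\label{Sec:tail}

In this section $f$ is a profile. By Proposition~\ref{Prop:apriori}, $h$ and $m$ are bounded and $M$ is continuously differentiable. If $h\le Cm$ on $[x/2,x]$, then integrating first in $y$, over an interval of length at most $z$, gives
\begin{equation}\label{eq:short2}
 I_-(x)\le CM(x)\,x^{b-1}\int_0^xz^{1+\lambda-b}f(z)\dd z=CM(x)\int_0^1w^{-b}h(xw)\dd w.
\end{equation}

\subsection{Proof of Proposition~\ref{Prop:criterion}}

\begin{proof}[Proof of Proposition~\ref{Prop:criterion}]
 Constants may depend on $f$. If~(a) holds, then $\Lambda(y)\le C\KK(\rho)y^{-\sigma}$ for large $y$, which gives~(b).

 Assume~(b). Since $M\to\infty$, Lemma~\ref{Lem:long} shows that $I_+=o(M)$. Lemma~\ref{Lem:pointwise} then gives $h\le Cm$ for large $x$. By~\eqref{eq:Lambda} we have $m\to0$, hence $h\to0$, and $I_-=o(M)$ by~\eqref{eq:short2}. This proves~(c).

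 Assume~(c). Choose $0<\eta<\min\{1-b,1-\rho\}$ and $x_0$ such that $M(x_0)>0$ and $I\le(\sigma-\eta)M$ on $[x_0,\infty)$. By~\eqref{eq:finite} we may arrange that $\Lambda(x_0)<\infty$. On $[x_0,\infty)$ we have $h\asymp m$, and $x^\eta m$ is non-increasing by~\eqref{eq:logder}. Therefore
 \begin{equation*}
  h(yw)\le Cy^{-\eta}h(x_0w)\qquad\text{for }y\ge x_0\text{ and }w\ge1.
 \end{equation*}
 By~\eqref{eq:Lambda} this implies $\Lambda(y)\le Cy^{-\eta}\Lambda(x_0)$ for $y\ge x_0$. Since $h$ is bounded, we also have $h(x)\le Cx^{-\eta}$ for all $x>0$. Finally, $yf(y)\le CA(x)y^{-\rho}$ for $x_0\le y\le x$. Lemma~\ref{Lem:long} and~\eqref{eq:short2} thus give
 \begin{equation*}
  I(x)\le C+CA(x)x^{1-\rho-\eta}\le Cx^{-\eta}M(x)\qquad\text{for }x\ge2x_0.
 \end{equation*}
 By~\eqref{eq:logder}, $A$ has a finite positive limit. So does $x^{1+\rho}f=(1-\rho+I/M)A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}(iii)]
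 With $\gamma=\max\{\lambda,\beta\}$ we have $\Lambda(y)\le C_*y^{\lambda-\gamma}\int_y^\infty z^\gamma f(z)\dd z$, which tends to zero. Apply Proposition~\ref{Prop:criterion}.
\end{proof}

\subsection{The case $\KK(\lambda)<\infty$}\label{Sec:gap}

Here we show that a profile is standard as soon as $m$ is small at a single point.

\begin{proof}[Proof of Theorem~\ref{Thm:main}(ii)]
 All constants depend only on $K$ and $\rho$. By~\eqref{eq:Lambda}, $\Lambda$ is bounded, so $I_+\le CM$. Lemma~\ref{Lem:pointwise} gives $h\le Cm$ on $(0,\infty)$. Consequently $\lvert xm'\rvert\le Nm$ for some $N$, and $m>0$ everywhere. From~\eqref{eq:monotone}, \eqref{eq:short2} and~\eqref{eq:Lambda} we get
 \begin{equation}\label{eq:gap}
  \frac{I(x)}{M(x)}\le C\int_0^1v^{-\rho}\Lambda(xv)\dd v+C\int_0^1w^{-b}h(xw)\dd w=\int_0^\infty h(xw)\,\nu(\mathrm dw),
 \end{equation}
 where $\nu$ is a fixed finite measure on $(0,\infty)$. Moreover,
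 \begin{equation*}
  h(xw)\le C\min\bigl\{1,\;m(x)(w^N+w^{-N})\bigr\}.
 \end{equation*}
 By dominated convergence there is $\eps_0>0$ such that $m(x)\le\eps_0$ implies $I(x)\le\sigma M(x)/2$, and hence $m'(x)<0$. If $m(x_0)\le\eps_0$ for some $x_0$, this inequality therefore persists for all $x\ge x_0$, and $f$ is standard by Proposition~\ref{Prop:criterion}. Otherwise $(1-\rho)\eps_0\le h\le C$ on $(0,\infty)$, and $f$ is critical.
\end{proof}

\subsection{The case $\KK(\lambda)=\infty$}

\begin{proof}[Proof of Theorem~\ref{Thm:main}(i)]
 In this proof we regard $h$, $m$, $\Lambda$ and $q:=I/M$ as functions of $t=\log x$, so that $m'=(q-\sigma)m$ and $h=m'+(1-\lambda)m$. Constants may depend on $f$. Put
 \begin{equation*}
  H(t):=\int_t^\infty\ell(u-t)h(u)\dd u.
 \end{equation*}
 From~\eqref{eq:tame}, \eqref{eq:Lambda} and the boundedness of $h$ we obtain
 \begin{equation}\label{eq:H}
  cH-C\le\Lambda\le CH\qquad\text{and}\qquad m\le CH.
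 \end{equation}
 Rescaling $f$ translates $t$. By~\eqref{eq:finite} we may thus assume that $m(0)>0$ and $H(0)<\infty$. If $\ell$ is non-decreasing, then $H(t)\le\int_t^\infty\ell h\to0$, and Proposition~\ref{Prop:criterion} applies.

 From now on let $\ell$ be non-increasing. The assumption $\KK(\lambda)=\infty$ means that $\int_0^\infty\ell=\infty$. The doubling condition in~\eqref{eq:tame} gives $\ell(u-t)\le C_\eps\ell(u)$ for $u\ge(1+\eps)t\ge0$. Together with monotonicity this yields
 \begin{align}
  H(t)&\le\int_t^{(1+\eps)t}\ell(u-t)h(u)\dd u+C_\eps\int_t^\infty\ell h&&\text{for }t\ge0,\ \eps>0,\label{eq:H1}\\
  H(t)&\le H(t')+\ell(0)\int_t^{t'}h&&\text{for }t\le t'.\label{eq:H2}
 \end{align}

 \emph{Step 1: $H$ is bounded on $[0,\infty)$.} By~\eqref{eq:Ilower} and~\eqref{eq:H} there is $H_0$ such that $m'(t)\ge m(t)$ whenever $H\ge H_0$ on $[t-1,t]$. Suppose that $H(t_0)=H_0+H_1$ with $t_0\ge0$ and $H_1>0$. Let $t_1$ be the supremum of all $t$ with $\ell(0)\int_{t_0}^th\le H_1$. By~\eqref{eq:H2}, $H\ge H_0$ on $[t_0,t_1)$, so $m'\ge m$ on $[t_0+1,t_1)$. As $m$ is positive and bounded, $t_1$ is finite. On $[t_0+1,t_1)$ we have $h\le(2-\lambda)m'$, and therefore
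 \begin{equation*}
  H_1=\ell(0)\int_{t_0}^{t_1}h\le\ell(0)\bigl(\sup h+(2-\lambda)\sup m\bigr).
 \end{equation*}

 \emph{Step 2: $q$ is controlled by $H$.} By Step~1 and Lemmas~\ref{Lem:long} and~\ref{Lem:pointwise}, $h\le Cm$ for large $t$. After a further translation we have $h\le Cm$ and $\lvert m'\rvert\le Nm$ for all $t\ge0$ and some $N$. Let $\mu:=\min\{1-\rho,1-b\}$. For $t\ge1$, Lemma~\ref{Lem:long} with $x_0=1$, \eqref{eq:monotone} and~\eqref{eq:short2} give the first of the inequalities
 \begin{align*}
  q(t)&\le C\ee^{-\mu t}+C\int_0^t\ee^{-\mu s}H(t-s)\dd s+C\int_0^\infty\ee^{-\mu s}h(t-s)\dd s\\
  &\le C\ee^{-\mu t}+CH(t)+C\int_0^\infty\ee^{-\mu s}h(t-s)\dd s,
 \end{align*}
 and~\eqref{eq:H2} gives the second. By~\eqref{eq:apriori}, \eqref{eq:monotone} and~\eqref{eq:H},
 \begin{equation*}
  h(t-s)\le C\ee^{\sigma s}m(t+1)\le C\ee^{\sigma s}H(t)\qquad\text{and}\qquad\ee^{-\sigma t}\le Cm(t)\le CH(t).
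 \end{equation*}
 Fix $\vartheta\in(0,1)$ with $\vartheta\sigma<\mu$. As $h\le Ch^\vartheta$ and $H(t)\le CH(t)^\vartheta$, we conclude that
 \begin{equation}\label{eq:qH}
  q(t)\le CH(t)^\vartheta\qquad\text{for }t\ge1.
 \end{equation}

 \emph{Step 3: $m(t)\le\ee^{-\sigma t/2}$ for arbitrarily large $t$.} Otherwise $\int_1^Tq\ge\sigma T/2-C$ for large $T$. Then~\eqref{eq:qH} and H\"older's inequality give $\int_0^TH\ge cT$. Put $\ell_1(u):=\int_0^u\ell$ and $P(T):=\int_0^T\ell_1h$. Integrating~\eqref{eq:H1} with $\eps=1$ shows that $\int_0^TH\le P(2T)+o(T)$. Hence $P(T)\ge cT$ for all $T\ge T_0$, say. Since $\ell/\ell_1$ is non-increasing, an integration by parts yields
 \begin{equation*}
  \int_{T_0}^T\ell h=\int_{T_0}^T\frac{\ell}{\ell_1}\dd P\ge c\int_{T_0}^T\frac{\ell}{\ell_1}-C=c\log\frac{\ell_1(T)}{\ell_1(T_0)}-C\longrightarrow\infty.
 \end{equation*}
 This contradicts $H(0)<\infty$.

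 \emph{Step 4: conclusion.} Let $\eps:=\sigma/(4N)$. If $m(t)\le\ee^{-\sigma t/2}$, then $h\le C\ee^{-\sigma t/4}$ on $[t,(1+\eps)t]$. If in addition $t$ is large, \eqref{eq:H1} and~\eqref{eq:qH} give $q(t)\le\sigma/4$. So $\ee^{\sigma t/2}m(t)$ has negative derivative at every large $t$ at which it is at most one. By Step~3 it is eventually at most one. Thus $q\le\sigma/4$ for all large $t$, and Proposition~\ref{Prop:criterion} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:rate}}

\begin{proof}[Proof of Theorem~\ref{Thm:rate}]
 For a normalised profile, $A$ increases to one. Hence~\eqref{eq:apriori} gives $f(x)\le C\min\{x^{-1-\lambda},x^{-1-\rho}\}$, and~\eqref{eq:logder} gives
 \begin{equation}\label{eq:expansion}
  x^{1+\rho}f(x)=1-\rho+x^{\rho-1}I(x)-(1-\rho)\int_x^\infty\xi^{\rho-2}I(\xi)\dd\xi.
 \end{equation}
 Since $\int_x^\infty E(\xi)\xi^{-1}\dd\xi\sim E(x)/\delta$, it suffices to show that $x^{\rho-1}I\le CE$ and, under the additional assumptions, that $x^{\rho-1}I\sim\Gamma E$.

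 Ordering the collisions by the size $s$ of the smaller cluster, we write
 \begin{gather*}
  I(x)=\int_0^xs^{1+\alpha}f(s)\Psi(x,s)\dd s,\\
  \Psi(x,s):=\int_{\max\{s,x-s\}}^\infty\frac{K(s,z)}{s^\alpha}f(z)\dd z+\frac1s\int_{\max\{s,x-s\}}^x\frac{K(s,y)}{s^\alpha}\,yf(y)\dd y.
 \end{gather*}
 The lower limits are at least $x/2$, so $\Psi\le Cx^{\beta-\rho}$. For $x\ge2$ it follows that
 \begin{equation*}
  x^{\rho-1}I(x)\le Cx^{\beta-1}\int_0^x\min\{s^{-\beta},s^{\alpha-\rho}\}\dd s\le CE(x).
 \end{equation*}
 If $\rho<1+\alpha$, the same estimate with $x^{-1-\rho}$ in place of $f$ shows that $\Gamma<\infty$. We substitute $(y,z)\mapsto(xy,xz)$ in $I(x)$ and obtain $I(x)\sim\Gamma x^{1+\lambda-2\rho}$ by dominated convergence.

 If $\rho\ge1+\alpha$ and $w^{-\beta}K(1,w)\to k_\infty$, then
 \begin{equation*}
  x^{\rho-\beta}\Psi(x,s)\longrightarrow k_\infty(1-\rho)\Bigl(\frac1{\rho-\beta}+1\Bigr)\qquad\text{as }x\to\infty\text{ and }s/x\to0.
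 \end{equation*}
 The integral $\int_0^xs^{1+\alpha}f(s)\dd s$ converges if $\rho>1+\alpha$ and is asymptotic to $(1-\rho)\log x$ if $\rho=1+\alpha$. In both cases the range $s>\eps x$ is negligible for each fixed $\eps>0$. This proves $x^{\rho-1}I\sim\Gamma E$. Finally, as $1-\beta>1-\rho$, we have $\delta=1-\rho$ only if $\rho-\lambda=1-\rho$.
\end{proof}

\section{Existence of profiles}\label{Sec:existence}

Unlike~\cite{NiV13,NTV16}, we work directly with the stationary equation. Let $J=[\eps,R]\subset(0,\infty)$ and let $g\ge0$ be bounded and supported in $J$. Then~\eqref{eq:linear} has a unique locally bounded solution $F=F[K,g]$ with $F(x)=x^{-1-\rho}$ on $(0,\eps]$. Indeed, for $x>\eps$ it is the Volterra equation
\begin{equation*}
 x^2F(x)=\eps^{1-\rho}+\int_\eps^x\bigl(1-\rho+r(x,y)\bigr)yF(y)\dd y,\qquad r(x,y):=\one_J(y)\int_{x-y}^\infty K(y,z)g(z)\dd z,
\end{equation*}
with $r$ bounded and non-negative. We write $M_F$ and $A_F$ for the associated functions. Then
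\begin{equation}\label{eq:Volterra}
 0<x^2F(x)\le\Bigl(1-\rho+\lVert g\rVert_{L^1}\max_{J\times J}K\Bigr)M_F(x).
\end{equation}
If $g_j\to g$ weakly-$*$ in $L^\infty(J)$ and $K_j\to K$ locally uniformly, then $r_j\to r$ pointwise and boundedly. The Neumann series shows that $F[K_j,g_j]\to F[K,g]$ pointwise and locally boundedly. We will apply the Schauder--Tychonoff theorem on the sets
\begin{equation*}
 \mathcal S:=\{g\in L^\infty(J):\ \lVert g\rVert_{L^1}\le D_1,\ 0\le g\le D_2\},
\end{equation*}
which are convex, and compact and metrisable in the weak-$*$ topology.

\begin{proof}[Proof of Theorem~\ref{Thm:existence}]
 The conditions are necessary by Proposition~\ref{Prop:apriori} and, for critical profiles, by~\eqref{eq:finite} and~\eqref{eq:Lambda}.

 Let $\rho>\lambda$ and $\KK(\lambda)<\infty$. For $f=g=x^{-1-\lambda}$ we have $\Lambda\equiv\KK(\lambda)$. By~\eqref{eq:short} and homogeneity, the flux is $c_Kx^{1-\lambda}$ with $0<c_K<\infty$. Hence $h_*x^{-1-\lambda}$ is a profile for
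 \begin{equation}\label{eq:hstar}
  h_*:=\frac{\sigma}{(1-\lambda)c_K}.
 \end{equation}
 Now let $\rho>\lambda$ and $\KK(\rho)<\infty$. We construct a normalised profile.

 \emph{Step 1: truncation.} Let $n>L_0$ and $J=[1/n,n]$, and put $\mathcal Tg:=\one_JF/A_F(2n)$ with $F=F[K,g]$. As $A_F$ is non-decreasing, $\lVert\mathcal Tg\rVert_{L^1}\le D_1:=n^{2-\rho}$ for every $g$. By~\eqref{eq:Volterra} we can then choose $D_2$ such that $\mathcal T$ maps $\mathcal S$ into itself. This map is continuous, so it has a fixed point $g_n$. The function $f_n:=F/A_F(2n)$ solves~\eqref{eq:linear} with $g=g_n=\one_Jf_n$, and $A_n(2n)=1$.

 \emph{Step 2: uniform bounds.} On $[1,2n]$ we have $m_n\le A_n\le1$. If $m_n$ exceeded $\max\{1,\sigma/c_0\}$ at a point of $[L_0/n,1]$, it would increase from there up to $x=1$ by Lemma~\ref{Lem:Riccati}, which is impossible. As $M_n$ is monotone, we get $m_n\le C$ on $[1/n,2n]$. Thus $\int_0^xzg_n\le Cx^{1-\lambda}$ for all $x$, and Lemma~\ref{Lem:pointwise} gives
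 \begin{equation*}
  g_n(x)\le\bar f(x):=C\min\{x^{-1-\lambda},x^{-1-\rho}\},
 \end{equation*}
 with $C$ independent of $n$. Fix $0<\eta<\min\{\sigma,1-\rho,1-b\}$. Then $\bar f(x)\le Cx^{-1-\lambda-\eta}$ and $\int_y^\infty K(y,z)\bar f(z)\dd z\le C\KK(\rho)y^{-\sigma}$. Using~\eqref{eq:short}, we see that the flux $\bar I$ of $\bar f$ satisfies
 \begin{equation*}
  I_n(x)\le\bar I(x)\le C\int_0^x\min\{y^{-\rho},y^{-\rho-\sigma}\}\dd y+Cx^{1-\rho-\eta}\le Cx^{1-\rho-\eta}.
 \end{equation*}
 In particular, $A_n(x)=1-\int_x^{2n}\xi^{\rho-2}I_n(\xi)\dd\xi\ge1-Cx^{-\eta}$ for $x\le2n$.

 \emph{Step 3: the limit.} Along a subsequence, $g_n/\bar f$ converges weakly-$*$ in $L^\infty(0,\infty)$ to some $f/\bar f$. The tensor squares then converge weakly-$*$ as well, since product functions span a dense subspace of $L^1((0,\infty)^2)$. As $\bar I(x)<\infty$, we get $I_n(x)\to I(x)$ for every $x$. Also $M_n(x)\to M(x)$, because $M_n(1/n)\le Cn^{\lambda-1}\to0$. So $x^2g_n(x)$ converges pointwise and locally boundedly to $(1-\rho)M(x)+I(x)$, and $f$ solves~\eqref{eq:profile}. The bounds $1-Cx^{-\eta}\le A(x)\le1$ and $I(x)\le Cx^{1-\rho-\eta}$ show that $f$ is a normalised profile.
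\end{proof}

\section{Profiles with other tails}\label{Sec:other}

Suppose first that $\lambda<\rho<1$ and $\KK(\lambda)<\infty$. For bounded functions $u,v$ on $\R$ put
\begin{align*}
 \mathcal Eu(t)&:=\int_0^\infty\ee^{-(1-\lambda)s}u(t-s)\dd s,\\
 B_K(u,v)(t)&:=\int_0^1\int_{1-y}^\infty y^{-\lambda}z^{-1-\lambda}K(y,z)\,u(t+\log y)\,v(t+\log z)\dd z\dd y.
\end{align*}
The weight in $B_K$ has total mass $c_K$. It remains integrable after multiplication by $y^{-(1-\lambda)/2}$, since for $y<1/2$ its integral in $z$ is at most $\KK(\lambda)y^{-\lambda}$. The function $x^{-1-\lambda}u(\log x)$ solves~\eqref{eq:profile} if and only if
\begin{equation}\label{eq:log}
 u=(1-\rho)\mathcal Eu+B_K(u,u).
\end{equation}

\subsection{Proof of Proposition~\ref{Prop:rigid}}

\begin{proof}[Proof of Proposition~\ref{Prop:rigid}]
 Let $f$ be critical and regard $h$ and $m$ as functions of $t=\log x$. Then
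 \begin{equation}\label{eq:system}
  h-(1-\rho)m=m'+\sigma m=B_K(h,h).
 \end{equation}
 The constants in~\eqref{eq:apriori}, \eqref{eq:mbound} and~\eqref{eq:gap}, and in the bound $h\le Cm$ of Section~\ref{Sec:gap}, are uniform for $\lambda<\rho\le(1+\lambda)/2$. Hence $h\le Cm\le C\sigma$ and $B_K(h,h)\le C\sigma m$. It follows that $\lvert m'\rvert\le C\sigma m$ and $h=(1-\lambda+O(\sigma))m$.

 In what follows, $o(\cdot)$ refers to $\sigma\to0$, uniformly in $t$ and $f$. For bounded $s$ we have $h(t+s)=(1-\lambda+o(1))m(t)$. Moreover, $h(t+\log y)\le Cy^{-\sigma}m(t)$ for $y\le1$, and $h\le C\sigma$. Dominated convergence in~\eqref{eq:system} gives
 \begin{equation*}
  m'/m=(1-\lambda)^2c_Km-\sigma+o(\sigma).
 \end{equation*}
 If $\lvert(1-\lambda)^2c_Km-\sigma\rvert$ ever exceeded twice the supremum of the error term, $m$ would tend to zero or to infinity. As $f$ is critical, this cannot happen, and so $h=h_*+o(\sigma)$ with $h_*$ from~\eqref{eq:hstar}.

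 Put $v:=h-h_*$ and $w:=m-h_*/(1-\lambda)$. By~\eqref{eq:system},
 \begin{equation*}
  v-(1-\rho)w=w'+\sigma w=B_K(v,h)+B_K(h_*,v).
 \end{equation*}
 The right-hand side is $O(\sigma)\lVert v\rVert_\infty$, so $\lVert v-(1-\lambda)w\rVert_\infty+\lVert w'\rVert_\infty\le C\sigma\lVert w\rVert_\infty$ for small $\sigma$. Using dominated convergence once more, we find that the right-hand side equals
 \begin{equation*}
  2(1-\lambda)c_Kh_*w+o(\sigma)\lVert w\rVert_\infty=2\sigma w+o(\sigma)\lVert w\rVert_\infty.
 \end{equation*}
 Thus $w'-\sigma w=o(\sigma)\lVert w\rVert_\infty$. Since $w$ is bounded, integration from $+\infty$ gives $\lVert w\rVert_\infty=o(1)\lVert w\rVert_\infty$. Hence $w=v=0$ for small $\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:examples}(a)}

We use a bifurcation argument in the spirit of~\cite{CrR71}, with the kernel as the parameter. Oscillatory modes of the linearisation at the power law were studied for product kernels in~\cite{MNV11}. The idea of designing a kernel for which log-periodic solutions bifurcate from a power law was used for constant flux solutions in~\cite{FLNV24}.

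\begin{proof}[Proof of Theorem~\ref{Thm:examples}(a)]
 Let $e_\xi(t):=\ee^{\ii\xi t}$ and $\mu_\xi:=1-\lambda+\ii\xi$. Then $\mathcal Ee_\xi=e_\xi/\mu_\xi$. The substitution $z=yw$ gives $B_K(e_\xi,1)+B_K(1,e_\xi)=S_K(\xi)e_\xi/\mu_\xi$, where
 \begin{equation*}
  S_K(\xi):=\int_0^\infty K(1,w)w^{-1-\lambda}(1+w^{\ii\xi})\bigl(1-(1+w)^{-\mu_\xi}\bigr)\dd w.
 \end{equation*}
 In particular $S_K(0)=2(1-\lambda)c_K$ and $\lvert S_K(\xi)\rvert\le2c_K\lvert\mu_\xi\rvert$.

 Put $\omega:=\sigma/4$ and $T:=2\pi/\omega$. Let $\varphi\in C_c^\infty(\R)$ be the convolution of $T^{-1}\one_{[0,T]}$ with a non-negative mollifier, so that $\int\varphi e_{n\omega}=\delta_{n0}$ for all integers $n$. For $\zeta\in\mathbb C$ with $\lvert\zeta\rvert<1/2$ and a large integer $N$, define a smooth kernel $W_\zeta$ of degree $\lambda$ by
 \begin{equation*}
  W_\zeta(1,w):=w^\lambda\varphi(\log w-NT)\bigl(1+2\operatorname{Re}(\zeta w^{-\ii\omega})\bigr)\qquad\text{for }w\ge1,
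 \end{equation*}
 and let $K_\zeta:=K/N+W_\zeta$. We claim that, uniformly in $\zeta$ and in integers $n\ge0$,
 \begin{equation}\label{eq:symbol}
  S_{K_\zeta}(n\omega)=1+\delta_{n0}+\zeta\delta_{n1}+O\bigl((1+n)/N\bigr).
 \end{equation}
 Indeed, the range $w>1$ in $S_{W_\zeta}$ yields the main term up to $O(\ee^{-(1-\lambda)NT})$. For $w<1$ we use $W_\zeta(1,w)\le2\varphi(-\log w-NT)$ and $\lvert1-(1+w)^{-\mu_\xi}\rvert\le\lvert\mu_\xi\rvert w$ to get a contribution $O((1+n)\ee^{-(1-\lambda)NT})$. The term $K/N$ contributes $O((1+n)/N)$. The error in~\eqref{eq:symbol} is real-affine in $\zeta$, so its derivative obeys the same bound.

 For the kernel $K_\zeta$, equation~\eqref{eq:log} has the constant solution $u_\zeta=2\sigma/S_{K_\zeta}(0)=\sigma+O(1/N)$. The linearisation at this solution is
 \begin{equation*}
  \mathcal L_\zeta v:=v-(1-\rho)\mathcal Ev-u_\zeta\bigl(B_{K_\zeta}(v,1)+B_{K_\zeta}(1,v)\bigr).
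 \end{equation*}
 It multiplies $e_{n\omega}$ by $d_n(\zeta)/\mu_{n\omega}$, where
 \begin{equation*}
  d_n(\zeta)=\sigma+\ii n\omega-u_\zeta S_{K_\zeta}(n\omega)=\ii n\omega-\sigma\delta_{n0}-\sigma\zeta\delta_{n1}+O\bigl((1+n)/N\bigr)
 \end{equation*}
 in $C^1$ with respect to $\zeta$. Fix $N$ large. Then $d_n\ne0$ for $n=0$ and for all $n\ge2$, while $d_1$ has a zero $\zeta_0$ near $\ii/4$ at which its real derivative is invertible.

 Let $X$ be the space of real continuous $T$-periodic functions and $X_0$ the subspace orthogonal to $\cos\omega t$ and $\sin\omega t$. The operator $\mathcal L_{\zeta_0}$ is the identity minus a convolution with an integrable function, and the latter is compact on $X$. It maps $X_0$ injectively into itself, so it is an isomorphism of $X_0$. For $\tau\ne0$ and $v\in X_0$, the function $u=u_\zeta+\tau(\cos\omega t+v)$ solves~\eqref{eq:log} with the kernel $K_\zeta$ if and only if
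 \begin{equation*}
  \mathcal L_\zeta(\cos\omega t+v)-\tau B_{K_\zeta}(\cos\omega t+v,\cos\omega t+v)=0.
 \end{equation*}
 This equation holds at $(\tau,\zeta,v)=(0,\zeta_0,0)$. Its derivative in $(\zeta,v)$ at this point is
 \begin{equation*}
  (\zeta',v')\longmapsto\operatorname{Re}\bigl(Dd_1(\zeta_0)[\zeta']\,e_\omega/\mu_\omega\bigr)+\mathcal L_{\zeta_0}v',
 \end{equation*}
 an isomorphism from $\mathbb C\times X_0$ onto $X$. The implicit function theorem gives a solution for every small $\tau\ne0$, and the corresponding $u$ is positive and not constant. Finally, $u/N$ solves~\eqref{eq:log} for the kernel $K+NW_\zeta$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:examples}(b)}

We construct a profile for which $A$ climbs a staircase with steps near very sparse points $X_n$. The step near $X_n$ is caused by collisions with the clusters of size about $X_{n+1}$, and the kernel has a narrow peak at the corresponding ratio of sizes. We need the following upper bound for the growth of $A$.

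\begin{lemma}\label{Lem:growth}
 Let $f>0$ solve~\eqref{eq:linear}, where $\Lambda$ is locally bounded and
 \begin{equation*}
  \int_0^xzg(z)\dd z\le C_1x^{1-\lambda}\min\{1,x^{-\eta}\}\qquad\text{for all }x>0,
 \end{equation*}
 with $0<\eta<1-b$. There are $C,L_1>1$, depending only on $C_*,C_1,\lambda,\beta,\rho,\eta$, such that
 \begin{equation*}
  \log\frac{A(x)}{A(x_0)}\le C+\sup_{[x_0/L_1,x_0]}\Lambda+C\int_{x_0}^x\Lambda(y)\frac{\mathrm dy}{y}\qquad\text{for }x\ge x_0\ge1.
 \end{equation*}
\end{lemma}

\begin{proof}
 Let $L_1:=4L$ with $L$ from Lemma~\ref{Lem:pointwise}. Put $x_1:=x_0/L_1$ and
 \begin{equation*}
  G(x):=M(x)+\frac1{1-\rho}\Bigl(3M(2x_1)+\int_{x_1}^x\Lambda\dd M\Bigr).
 \end{equation*}
 Lemma~\ref{Lem:long} gives $(1-\rho)M+I_+\le(1-\rho)G$ for $x\ge2x_1$. Hence $x^2f\le CG$ for $x>x_0/2$ by Lemma~\ref{Lem:pointwise}, and $I_-\le Cx^{-\eta}G$ for $x\ge x_0$ by~\eqref{eq:short}. For almost every $x\ge x_0$ we obtain
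 \begin{equation*}
  xG'=\Bigl(1+\frac{\Lambda}{1-\rho}\Bigr)x^2f\le\bigl(1-\rho+Cx^{-\eta}+C\Lambda\bigr)G.
 \end{equation*}
 We integrate and use $M\le G$ and $G(x_0)\le C(1+\sup_{[x_1,x_0]}\Lambda)M(x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:examples}(b)]
 Put $\theta:=\rho-\beta\in(0,\sigma)$ and fix $0<\eta<\min\{1-b,\sigma-\theta\}$. Fix also $\varphi\in C_c^\infty(1,2)$ with $0\le\varphi\le1$ and $\varphi\not\equiv0$. Let $t_0$ be large, $t_{n+1}:=t_n^2$ and $X_n:=\ee^{t_n}$. Put $Y_0:=0$ and $a_0:=1$. For $n\ge1$ and parameters $p_n\in P_n:=[t_n^{3/4},t_n^2]$ put
 \begin{equation*}
  Y_n:=\frac{X_n}{X_{n-1}},\qquad a_n:=X_n^\theta X_{n-1}^\sigma,\qquad Z_n:=X_np_n^{-1/\sigma},\qquad w_n:=\frac{X_{n+1}}{Z_n}.
 \end{equation*}
 All constants below are independent of $t_0$, $n$, the $p_n$ and the truncation level $N$. The number $t_0$ is chosen last. For large $t_0$ and all $n\ge1$ we have
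 \begin{equation}\label{eq:scales}
  \begin{gathered}
  (Z_n/Y_n)^\sigma\ge t_n^{3/2},\qquad2Z_n\le X_n,\qquad X_n^2\le Y_{n+1}\le w_n\le X_{n+1}/2,\\
  \theta t_n/2\le\log(a_n/a_{n-1})\le2\sigma t_n.
  \end{gathered}
 \end{equation}
 Define a kernel of degree $\lambda$ by
 \begin{equation}\label{eq:Kp}
  K_p(1,w):=(1+w)^\lambda+w^\rho\sum_{n\ge1}X_{n+1}^{-\theta}\,\varphi(w/w_n)\qquad\text{for }w\ge1.
 \end{equation}
 The terms of the sum have disjoint supports, and $X_{n+1}^{-\theta}\le w^{-\theta}$ on the $n$-th one. So $K_p$ is smooth, $K_p\ge(x+y)^\lambda$, and~\eqref{eq:upper} holds with a fixed constant.

 \emph{Step 1: a truncated problem.} Fix $N>L_0$, where $L_0$ belongs to the kernel $(x+y)^\lambda$. Keep only the terms $n\le N$ in~\eqref{eq:Kp} and let $J:=[1/N,Y_{N+2}]$. Given $g$ and $p\in P_1\times\dots\times P_N$, let $F=F[K_p,g]$ be as in Section~\ref{Sec:existence}, and define
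 \begin{equation*}
  \tilde g(x):=\begin{cases}
   a_nF(x)/A_F(Y_{n+1})&\text{for }x\in J\cap[Y_n,Y_{n+1}),\ 0\le n\le N,\\
   a_{N+1}x^{-1-\rho}&\text{for }x\in[X_{N+1},Y_{N+2}],\\
   0&\text{otherwise.}
  \end{cases}
 \end{equation*}
 For $1\le n\le N$ let $\tilde p_n$ be the point of $P_n$ closest to $p_n+\Delta_n$, where
 \begin{equation*}
  \Delta_n:=\log\frac{a_n}{a_{n-1}}-\log\frac{A_F(Y_{n+1})}{A_F(Y_n)}.
 \end{equation*}
 Since $A_F$ is non-decreasing, $\lVert\tilde g\rVert_{L^1}$ has a bound $D_1$ independent of $(g,p)$, and~\eqref{eq:Volterra} then provides $D_2$. These two numbers depend on $N$ and $t_0$ and are not used again. The continuous map $(g,p)\mapsto(\tilde g,\tilde p)$ has a fixed point in $\mathcal S\times P_1\times\dots\times P_N$. We fix one and put $f:=F/A_F(Y_1)$. Then $f$ solves~\eqref{eq:linear}, $A(Y_1)=1$, and $g=f$ on $[1/N,Y_1)$.

 \emph{Step 2: first bounds.} Let $V(x):=\int_x^{2x}z^\rho g(z)\dd z$. For $n\le N$, the block $[Y_n,Y_{n+1})$ contributes at most
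 \begin{equation}\label{eq:block}
  Ca_n\,\frac{A(\min\{2x,Y_{n+1}\})}{A(Y_{n+1})}\le Ca_n
 \end{equation}
 to $V(x)$, and the last block contributes at most $Ca_{N+1}$. Since $a_n=Y_n^\theta\exp((\theta+\sigma)\sqrt{t_n})$ for $n\ge1$, it follows that
 \begin{equation}\label{eq:V}
  V(x)\le Ca_n\quad\text{if }2x\le Y_{n+1},\qquad V(x)\le Cx^\theta\ee^{C\sqrt{\log x}}\quad\text{if }x\ge1.
 \end{equation}
 As in the proof of Theorem~\ref{Thm:existence}, Lemma~\ref{Lem:Riccati} and $m(1)\le1$ give $m\le C$ on $[1/N,1]$. Together with~\eqref{eq:V} this verifies the hypothesis of Lemma~\ref{Lem:growth}.

 According to~\eqref{eq:Kp} we split $\Lambda=\sum_{j=0}^N\Lambda_j$. By~\eqref{eq:V}, the part coming from $(y+z)^\lambda$ satisfies
 \begin{equation}\label{eq:L0}
  \Lambda_0(y)\le C\int_y^\infty z^\lambda g(z)\dd z\le Cy^{-\eta}\qquad\text{for }y\ge1.
 \end{equation}
 For $j\ge1$ we have
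 \begin{equation}\label{eq:Lj}
  \Lambda_j(y)=\Bigl(\frac{X_j}y\Bigr)^\sigma\frac1{a_{j+1}}\int_0^\infty\varphi\Bigl(\frac z{yw_j}\Bigr)z^\rho g(z)\dd z\le\Bigl(\frac{X_j}y\Bigr)^\sigma\frac{V(yw_j)}{a_{j+1}}.
 \end{equation}
 Let $1\le n\le N$ and $y\ge Y_n/L_1$. Then $n\le\log y$, and $w_j\le X_n\le y^2$ for $1\le j<n$. For these $j$ we get $\Lambda_j(y)\le y^{-\sigma}w_j^{-\theta}V(yw_j)\le Cy^{\theta-\sigma}\ee^{C\sqrt{\log y}}$. Moreover, $y\le Y_{n+1}$ implies $2yw_n\le Y_{n+2}$. Hence
 \begin{equation}\label{eq:near}
  \sum_{j<n}\Lambda_j(y)\le Cy^{-\eta}\quad\text{for }y\ge Y_n/L_1,\qquad\Lambda_n(y)\le C(X_n/y)^\sigma\quad\text{for }y\le Y_{n+1}.
 \end{equation}

 \emph{Step 3: the shape of the steps.} We claim that there are $c_1,c_2,C_2>0$ such that, for $1\le n\le N+1$,
 \begin{align}
  g(z)&\ge c_1a_nz^{-1-\rho}&&\text{for }X_n\le z<Y_{n+1},\label{eq:shape1}\\
  V(x)&\le C_2a_n\exp\bigl(-c_2\min\{(X_n/x)^\sigma,t_n^{3/4}\}\bigr)&&\text{for }2x\le Y_{n+1}.\label{eq:shape2}
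 \end{align}
 The blocks below $Y_n$ contribute at most $Ca_{n-1}\le Ca_n\ee^{-\theta t_n/2}$ to $V$, so only the $n$-th block matters in~\eqref{eq:shape2}. For $n=N+1$ the claim is then clear from the definition of $\tilde g$.

 Let $n\le N$ and assume the claim for all larger indices. For $n\le j\le N$ we insert~\eqref{eq:shape2} with index $j+1$ into~\eqref{eq:Lj} and find
 \begin{equation}\label{eq:onset}
  \Lambda_j(y)\le C_2(X_j/y)^\sigma\bigl(\ee^{-c_2(Z_j/y)^\sigma}+\ee^{-c_2t_j^{3/2}}\bigr)\qquad\text{for }y\le Y_{j+1}.
 \end{equation}
 If $t_0$ is large in terms of $c_2$ and $C_2$, then $2C_2X_j^\sigma\exp(-c_2t_j^{3/2})\le2^{-j}$. By~\eqref{eq:scales} we obtain
 \begin{equation}\label{eq:far}
  \Lambda_j(y)\le2^{-j}y^{-\sigma}\qquad\text{for }y\le Y_j.
 \end{equation}
 Combined with~\eqref{eq:near}, this gives
 \begin{equation}\label{eq:total}
  \Lambda(y)\le\Lambda_n(y)+Cy^{-\eta}\le C(X_n/y)^\sigma+Cy^{-\eta}\qquad\text{on }[Y_n/L_1,Y_{n+1}],
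 \end{equation}
 where $C$ does not depend on $c_1,c_2,C_2$. Lemma~\ref{Lem:growth} with $x_0=X_n$ yields
 \begin{equation}\label{eq:flat}
  A(Y_{n+1})\le CA(X_n).
 \end{equation}
 By~\eqref{eq:monotone} this proves~\eqref{eq:shape1} and fixes $c_1$.

 Next, \eqref{eq:shape1} with index $n+1$ and~\eqref{eq:Lj} give $\Lambda_n(y)\ge c(X_n/y)^\sigma$ on $[Z_n,Y_{n+1}]$. By~\eqref{eq:logder} and~\eqref{eq:Ilower}, $xA'/A\ge c(X_n/x)^\sigma$ on $[2Z_n,X_n]$. Integrating and using that $A$ is monotone, we get
 \begin{equation}\label{eq:rise}
  A(x)\le CA(Y_{n+1})\exp\bigl(-c\min\{(X_n/x)^\sigma,p_n\}\bigr)\qquad\text{for }x\le Y_{n+1}.
 \end{equation}
 Here $c$ and $C$ depend on $c_1$ but not on $c_2$ or $C_2$. By~\eqref{eq:block} and $p_n\ge t_n^{3/4}$, this proves~\eqref{eq:shape2} and fixes $c_2$ and $C_2$. The constants are thus chosen in the order $c_1$, then $c_2$ and $C_2$, then $t_0$, and the induction is complete.

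 \emph{Step 4: the height of the steps.} We claim that
 \begin{equation*}
  cp_n-C\le\log\frac{A(Y_{n+1})}{A(Y_n)}\le Cp_n\qquad\text{for }1\le n\le N.
 \end{equation*}
 The lower bound is~\eqref{eq:rise} at $x=Y_n$. For the upper bound we apply Lemma~\ref{Lem:growth} with $x_0=Y_n$. By~\eqref{eq:far} and~\eqref{eq:total}, $\Lambda\le C$ on $[Y_n/L_1,Y_n]$. Since $X_n^\sigma=p_nZ_n^\sigma$, \eqref{eq:onset} and~\eqref{eq:total} give $\int_{Y_n}^{Y_{n+1}}\Lambda(y)y^{-1}\dd y\le Cp_n$, and the claim follows.

 We compare this with the last bound in~\eqref{eq:scales}. For large $t_0$ we have $\Delta_n>0$ if $p_n=t_n^{3/4}$, and $\Delta_n<0$ if $p_n=t_n^2$. Neither is compatible with $\tilde p_n=p_n$. So $p_n$ is an interior point of $P_n$, and $\Delta_n=0$. It follows that $A(Y_{n+1})=a_n$ for $n\le N$, and therefore $g=f$ on $[1/N,Y_{N+1})$.

 \emph{Step 5: the limit $N\to\infty$.} We now indicate the dependence on $N$. By Lemma~\ref{Lem:pointwise}, $g_N\le Cx^{-1-\lambda}$ on $(0,Y_{N+1}/2)$. Along a subsequence, $p_n^N\to p_n$ for each $n$, and $x^{1+\lambda}g_N$ converges weakly-$*$ on every interval $(0,R)$ to some $x^{1+\lambda}f$. The truncated kernels converge pointwise to $K:=K_p$.

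 Fix $x$ and $R>x$. The function $y^{-\lambda}z^{-1-\lambda}\min\{y,z\}^\alpha\max\{y,z\}^\beta$ is integrable on $\{y<x<y+z,\ z\le R\}$, because $\beta<1$. As in Section~\ref{Sec:existence}, the part of $I_N(x)$ with $z\le R$ therefore converges to the corresponding part of the flux $I(x)$ of $f$. The part with $z>R$ involves only $(y+z)^\lambda$ and the terms of~\eqref{eq:Kp} with $X_{j+1}>R/x$. For large $R$ these satisfy $Y_j\ge x$. By~\eqref{eq:L0} and~\eqref{eq:far}, this part is at most
 \begin{equation*}
  C\int_0^xy^{-\lambda}\Bigl(R^{-\eta}+y^{-\sigma}\sum_{j:\,X_{j+1}>R/x}2^{-j}\Bigr)\dd y,
 \end{equation*}
 which tends to zero as $R\to\infty$, uniformly in $N$. Hence $I_N(x)\to I(x)$. Also $M_N(x)\to M(x)$, since $M_N(1/N)\le CN^{\lambda-1}$. So $f$ solves~\eqref{eq:profile} for the kernel $K$.

 By Step~4, \eqref{eq:flat} and~\eqref{eq:V}, the limit satisfies
 \begin{equation*}
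  A(Y_{n+1})=a_n,\qquad A(X_n)\ge ca_n\ge cX_n^\theta,\qquad A(x)\le Cx^\theta\ee^{C\sqrt{\log x}}\quad\text{for }x\ge1.
 \end{equation*}
 Since $\log a_n/\log Y_{n+1}\to0$ and $A$ is non-decreasing, $\log A(x)/\log x$ has lower limit $0$ and upper limit $\theta=\rho-\beta$. The assertion follows from~\eqref{eq:apriori}.
\end{proof}

\end{document}
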